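# A Sharp Decay Estimate for Positive Waves without Genuine Nonlinearity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small BV solutions of an arbitrary strictly hyperbolic system of conservation laws in one space dimension. In each family, the measure of spreading waves is dominated, in the sense of rearrangements, by the derivative of a solution to Burgers' equation with an impulsive source. This removes genuine nonlinearity from a theorem of Bressan and Yang. The source consists of the decrease of the cubic interaction potential and a multiple of the cancellation in the same family. We express the best coefficient of the cancellation in terms of sonic shocks: exactly for scalar laws, and up to errors vanishing with the size of the data for systems.

## 1 - Introduction

Let
$$u_t+f(u)_x=0\tag{1.1}$$
be a strictly hyperbolic system of $n$ conservation laws, with $f$ smooth near the origin, and let $\lambda_1(u)<\dots<\lambda_n(u)$ be the eigenvalues of $Df(u)$. Nothing else is assumed about the characteristic fields. We may suppose that $f(0)=0$ and $Df(0)={\rm diag}(\lambda_1(0),\dots,\lambda_n(0))$. Writing $\pi_k$ for the $k$-th coordinate, we normalize the eigenvectors and define $g_k$ by
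$$\pi_k(r_k)=1,\qquad l_j\cdot r_k=\delta_{jk},\qquad g_k\doteq\nabla\lambda_k\cdot r_k .$$
By a solution we mean a vanishing viscosity solution [BB], taken right continuous in $x$.

The Riemann problem with data $u^-,u^+$ is solved by $n$ fans separating constant states $u^-=\omega_0,\dots,\omega_n=u^+$. The $k$-fan may contain both shocks and rarefactions. Its size is $s_k\doteq\pi_k(\omega_k-\omega_{k-1})$, and its waves travel with continuous, nondecreasing speeds $\sigma_k(\tau)$, $0\le\tau\le|s_k|$. Its *opening* is
$$\theta_k(u^-,u^+)\doteq\sigma_k(|s_k|)-\sigma_k(0).$$
Let $u$ have small total variation, and call $\tilde Du$ the non-atomic part of $D_xu$. The measure $\nu^i$ of *positive $i$-waves* in $u$ has non-atomic part and atoms
$$\big[g_i(u)\,l_i(u)\cdot\tilde Du\big]^+,\qquad \nu^i(\{x\})\doteq\theta_i\big(u(x-),u(x+)\big).\tag{1.2}$$
If the $i$-th field is genuinely nonlinear, this is the measure $\mu^{i+}$ of [BC], [BY]. If $n=1$, it dominates $[D_xf'(u)]^+$. We use the ordering introduced in [BY], denoting Lebesgue measure by $|A|$.

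**Definition 1.** *For positive Radon measures, $\mu\preceq\mu'$ means that $\sup_{|A|\le s}\mu(A)\le\sup_{|A|\le s}\mu'(A)$ for all $s>0$.*

A *chain* is a finite sequence of states $(u_0,\dots,u_m)$. Let $s_{\alpha,k}$ and $\sigma_{\alpha,k}$ refer to the Riemann problem $(u_{\alpha-1},u_\alpha)$. The strength of the $k$-waves and Bianchini's interaction potential [Bi2] are
$$V_k\doteq\sum_\alpha|s_{\alpha,k}|,$$
$$Q\doteq\sum_{\alpha<\beta}\sum_{j>k}|s_{\alpha,j}s_{\beta,k}|+\frac14\sum_{\alpha,\beta,k}\int_0^{|s_{\alpha,k}|}\!\!\int_0^{|s_{\beta,k}|}|\sigma_{\alpha,k}(\tau)-\sigma_{\beta,k}(\tau')|\,d\tau'd\tau .$$
For a BV function, $V_k(u)$ and $Q(u)$ are the limits obtained by sampling $u$ on finer and finer partitions (Section 2).

**Definition 2.** *An $i$-shock satisfying Liu's admissibility condition is sonic if its speed equals $\lambda_i(u^-)$ or $\lambda_i(u^+)$. For a set $K$ of states, put*
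$$\Gamma_i(K)\doteq\sup\left\{\frac{|\lambda_i(u^+)-\lambda_i(u^-)|}{|\pi_i(u^+-u^-)|}\ ;\ (u^-,u^+)\text{ is a sonic $i$-shock},\ u^\pm\in K\right\},\tag{1.3}$$
*with $\Gamma_i(K)=0$ if there is no such shock.*

A *box* is a product of compact intervals.

**Theorem 1.** *There are constants $\delta_0,C_1,\kappa$, depending only on $f$, with the following property. Let $\delta\le\delta_0$, let $K\subset[-\delta,\delta]^n$ be a box, and let $K'$ be its $C_1\delta^2$-neighborhood. Let $u$ be a solution of (1.1) whose initial data take values in $K$ and have total variation at most $\delta$. Fix any family $i$ and set*
$$G(t)\doteq\gamma\,V_i(u(t))+\kappa\,Q(u(t)),\qquad\gamma\doteq\frac{1+C_1\delta}{2}\,\Gamma_i(K').\tag{1.4}$$
*Then $G$ is nonincreasing. If $w$ solves*
$$w_t+(w^2/2)_x=-\frac{{\rm sgn}(x)}2\,\frac{dG}{dt},\qquad w(0,x)=\frac{{\rm sgn}(x)}2\sup_{|A|\le2|x|}\nu^i_0(A),\tag{1.5}$$
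*then the measure of positive $i$-waves in $u(t)$ satisfies*
$$\nu^i_t\preceq D_xw(t)\qquad\text{for all }t\ge0.\tag{1.6}$$
*If $n=1$, the conclusion holds for all BV data with values in a compact interval $K$, with $\gamma=\Gamma_1(K)/2$ and $\kappa=0$.*

In particular, for every Borel set $A$ and every $t>0$,
$$\nu^i_t(A)\le\frac{|A|}t+\int_{]0,t]}\frac st\,|dG(s)|\le\frac{|A|}t+G(0)-G(t).\tag{1.7}$$
For every flux, the coefficient $\gamma$ is essentially the smallest possible.

**Theorem 2.** *There is a constant $C$, depending only on $f$, with the following property. Consider a sonic $i$-shock in $[-\delta,\delta]^n$, $\delta\le\delta_0$, whose quotient in (1.3) is $\Gamma_0>0$. Define $G=\gamma V_i+\kappa Q$ with any $\gamma,\kappa\ge0$ such that*
$$2\gamma<(1-C\delta-C\kappa\delta^2)\,\Gamma_0 .$$
*Then there are a solution, a time $t$ and an interval $J$ with $\nu^i_t(J)>|J|/t+G(0)-G(t)$. The initial data consist of three constant states, arbitrarily close to a Hugoniot arc joining the two states of the shock.*

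*If $n=1$ and $\kappa=0$, this holds for sonic shocks of any size whenever $2\gamma<\Gamma_0$, with data lying between the two states.*

Hence the interaction potential alone can serve as the source, for all small data near the origin, if and only if $\Gamma_i$ vanishes on a neighborhood of the origin. By Proposition 1 below, one always has $\gamma=O(\delta)$, so the total source is $O(\delta^2)$. Moreover $\gamma=0$ whenever $g_i$ does not change sign, whatever the other fields may be.

Decay of positive waves goes back to Oleinik [O] for convex scalar laws and to Bressan and Colombo [BC] for systems. The comparison with Burgers' equation is due to Bressan and Yang [BY], and was carried over to balance laws in [CT]. In [BY] all fields are genuinely nonlinear and the source is Glimm's quadratic potential. Even in that case (1.6) is finer, since waves of one family enter $Q$ only at third order. Estimates of the type of [BC] for more general fluxes appear in [LT] and, for a genuinely nonlinear field of a general system, in [BiY]. The latter paper also studies the measure $g_i\,l_i\cdot D_xu$.

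For nonconvex scalar laws, one-sided bounds with a cancellation term were found by Jenssen and Sinestrari [JS] for one inflection point, and by Glass [Gl] in general. Glass bounds $f'(u(t,y))-f'(u(t,x))-(y-x)/t$, for $x\le y$, by the loss of total variation times $(\|(f'')^+\|_\infty\|(f'')^-\|_\infty)^{1/2}$. Our coefficient is at most half of this. For $f=u^3/3$ on $[-1,1]$ it is $1/4$ in place of $2$.

The opening $\theta_k$ is the *inner speed variation* of Glass and LeFloch [GLF], who estimated it at interactions and used it to track whole fans as single fronts. We borrow both ideas. The new ingredients are the sharp estimate on the edges of a fan in Section 3 and the Lyapunov functional of Section 4.

## 2 - Wave fans and lower semicontinuity

The symbols $C$ and $O(\cdot)$ denote bounds depending only on $f$. All states, and the total variations of all chains, are $O(\delta)$. We first state the known results that will be used.

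**The Riemann solver** ([Bi1], [BB]). The $k$-fan with left state $\bar u$ and size $s\ge0$ is obtained from the fixed point of a contraction:
$$u(\tau)=\bar u+\int_0^\tau\tilde r_k(u,v,\sigma),\qquad v=F-{\rm conv}_{[0,s]}F,\qquad\sigma=({\rm conv}_{[0,s]}F)'.$$
Here $F(\tau)=\int_0^\tau\tilde\lambda_k(u,v,\sigma)$ is the reduced flux. The smooth functions $\tilde r_k,\tilde\lambda_k$ reduce to $r_k(u),\lambda_k(u)$ at $v=0$, and $\pi_k(\tilde r_k)=1$. For $s<0$ one takes the concave envelope on $[s,0]$. The fixed point is Lipschitz in $\bar u$, in the sup norm, and continuous in $s$. The right state $T^k_su$ satisfies $T_s^ku=u+sr_k(u)+O(s^2)$ and
$$|(T^k_su-u)-(T^k_{\tilde s}\tilde u-\tilde u)|\le C\big(|s|\,|u-\tilde u|+|s-\tilde s|\big).\tag{2.1}$$
The sizes $s_k$ are Lipschitz functions of the Riemann data.

A $k$-fan is a weak solution $U(x/t)$ whose jumps satisfy Liu's condition. The function $\pi_k(U)$ is monotone, and $dU=(e_k+O(\delta))\,d\pi_k(U)$, where $e_k$ is the $k$-th unit vector. Call $\sigma_-\le\sigma_+$ the extreme speeds. If $\sigma_-<\xi<\sigma_+$, then $\lambda_k(U(\xi\pm))=\xi$, and the state $U(\xi+)$ cuts the fan into two $k$-fans.

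The reflection $u\mapsto-u$ changes the sign of the sizes, and $x\mapsto-x$ exchanges left and right. We use these symmetries freely.

**Interaction estimates** ([Bi2]; see also [AM2]). Let $u^l,u^m,u^r$ be consecutive states of a chain. Quantities with one prime, two primes and no prime refer to $(u^l,u^m)$, $(u^m,u^r)$ and $(u^l,u^r)$, respectively. The amounts of interaction and of cancellation are
$$\mathcal I\doteq\sum_{j>k}|s_j's_k''|+\sum_kI_k,\qquad\mathcal C_k\doteq\tfrac12\big(|s_k'|+|s_k''|-|s_k'+s_k''|\big).$$
Dropping the index $k$ from the sizes, $I_k$ is defined as follows.

- If $s',s''\ge0$, join the two reduced fluxes continuously. Then $I_k$ is the area enclosed by the convex envelopes of the resulting function on $[0,s']$, $[s',s'+s'']$ and $[0,s'+s'']$.
- If $-s'\le s''<0$, take the reduced flux of the larger fan. Then $I_k$ is the area enclosed by its convex envelopes on $[0,s']$ and $[0,s'+s'']$ and its concave envelope on $[s'+s'',s']$.

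The other cases are symmetric. Envelopes are contractions in the sup norm. Therefore, if the left states of the two fans are moved by $z',z''$, then
$$|\Delta I_k|\le C(|s'||z'|+|s''||z''|).\tag{2.2}$$
Bianchini's theorem says that, when $u^m$ is deleted from the chain,
$$\sum_k|s_k-s_k'-s_k''|\le C\mathcal I,\qquad\Delta Q\le-\mathcal I/C.\tag{2.3}$$
So there is a constant $C_0$ such that
$$2\mathcal C_k+\mathcal I\le-\Delta(V_k+C_0Q).\tag{2.4}$$
Inserting into a chain a state taken by one of its Riemann solutions leaves $V_k$ and $Q$ unchanged.

**Stability** ([BB]; [B], Theorem 2.9). Solutions form an $L^1$-Lipschitz semigroup $\mathcal S_t$ with finite propagation speed. Let $v$ be piecewise constant with small total variation and finitely many fronts $x_\alpha(t)$, and let $U_\alpha$ solve the Riemann problem at $x_\alpha$. Then
$$\|v(t)-\mathcal S_tv(0)\|_{L^1}\le C\int_0^t\sum_\alpha\int|\xi-\dot x_\alpha|\,|dU_\alpha(\xi)|\,dt'.\tag{2.5}$$
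We call the inner integral the *error rate* of the front. An exact centered fan in $v$, away from the fronts, contributes no error.

From now on $i$ is fixed and $\pi\doteq\pi_i$. Let $S(u,p)$ be the point with $\pi=p$ on the $i$-th Hugoniot curve through $u$, and let $H(u,p)$ be the shock speed. These maps are smooth, and
$$H(u,\pi(u)+s)=\lambda_i(u)+\tfrac12g_i(u)s+O(s^2).\tag{2.6}$$
Liu's condition for the jump from $u$ to $S(u,q)$ says that $H(u,p)\ge H(u,q)$ for $p$ between $\pi(u)$ and $q$.

Put $f_c(u)\doteq f(u)-cu$. If $c-\lambda_i(0)$, $z$ and $p$ are $O(\delta)$, the implicit function theorem gives a unique small solution $(W,h)$ of
$$\pi(W)=p,\qquad f_c(W)-z=h\,e_i,$$
and $D_zh=-\pi+O(\delta)$. In particular,
$$|u-\tilde u|\le C|f_c(u)-f_c(\tilde u)|\qquad\text{if }\pi(u)=\pi(\tilde u).\tag{2.7}$$
Call $h_c(u,p)$ the value of $h$ for $z=f_c(u)$. It vanishes at $c=H(u,p)$, and
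$$\partial_ch_c=D_zh\cdot(W-u)=-(1+O(\delta))(p-\pi(u)).$$
We thus have
$$h_c(u,p)=(1+O(\delta))\,(p-\pi(u))\,(H(u,p)-c),\tag{2.8}$$
$$h_c(u,p)-h_c(\tilde u,p)=(\pi+O(\delta))\big(f_c(\tilde u)-f_c(u)\big).\tag{2.9}$$
Suppose that an $i$-fan $U$, with all speeds $\ge c$, joins $u$ to $\tilde u$. Since $df_c(U)=(\xi-c)\,dU$, setting $X\doteq\int(\xi-c)\,d\pi(U)$ we obtain
$$f_c(\tilde u)-f_c(u)=X(e_i+O(\delta)),\qquad h_c(u,p)-h_c(\tilde u,p)=(1+O(\delta))X.\tag{2.10}$$
Note that $X\ge0$ if the size of the fan is nonnegative.

**Lemma 1.** *The extreme speeds of an $i$-fan from $u$ to $\tilde u$ are*
$$\sigma_-=\min_pH(u,p),\qquad\sigma_+=\max_pH(\tilde u,p),$$
*where $p$ ranges between $\pi(u)$ and $\pi(\tilde u)$. The minimum is attained at $p=\pi(U(\sigma_-+))$.*

**Proof.** By symmetry it suffices to consider $\sigma_-$ and a fan of positive size. Take $c=\sigma_-$. Each $p$ either equals $\pi(v)$ for a state $v$ of the fan, or lies inside an admissible shock with left state $v$ and speed $\ge c$. In both cases $h_c(v,p)\ge0$ by (2.8). Then $h_c(u,p)\ge0$ by (2.10), so that $H(u,\cdot)\ge c$.

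If $U(\sigma_-+)\neq u$, these two states are joined by a shock of speed $c$. Otherwise $\sigma_-<\sigma_+$, and letting $\xi\downarrow\sigma_-$ gives $\lambda_i(u)=c$. $\square$

To an $i$-fan from $u$ to $\tilde u$ we attach the numbers
$$d_-\doteq\lambda_i(u)-\sigma_-\ge0,\qquad\rho\doteq\lambda_i(\tilde u)-\lambda_i(u),\qquad d_+\doteq\sigma_+-\lambda_i(\tilde u)\ge0,$$
so that $\theta=d_-+\rho+d_+$. The difference $H(u,p)-\lambda_i(u)$ is $p-\pi(u)$ times a smooth function. By Lemma 1 and (2.1), a change of the left state and of the size therefore gives
$$|\Delta d_-|+|\Delta\rho|+|\Delta d_+|\le C(|s|\,|\Delta u|+|\Delta s|).\tag{2.11}$$
Lemma 1 and (2.6) also yield, for any two states,
$$\theta_i(u,\tilde u)=\big[g_i(u)\,l_i(u)\cdot(\tilde u-u)\big]^++O(|\tilde u-u|^2).\tag{2.12}$$

We pass from chains to functions by deleting states, in the spirit of [BaB]. For $Y=\{y_0<\dots<y_m\}$, let $u^Y$ be the chain $(u(y_0),\dots,u(y_m))$ and put $J_h\doteq\,]y_{h-1},y_h]$. Let $Z$ be one of the functionals $Q$, $V_k+C_0Q$, or $\mathcal G\doteq\gamma V_i+\kappa Q$ with $\kappa\ge C_0\gamma$. By (2.3)–(2.4), $Z(u^Y)$ increases with $Y$. So the limits defining $Q(u)$ and $V_k(u)$ exist, and
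$$Z(u)=\sup_YZ(u^Y).\tag{2.13}$$
By right continuity, $Y$ can be restricted to any dense set. Hence $Z$ is lower semicontinuous in $L^1_{\rm loc}$.

For $b\ge0$, define the *excess* of $u$ and its discrete version:
$$E_b(u)\doteq\sup_A\big\{b\,\nu^i(A)-|A|\big\},\qquad E_b^Y(u)\doteq\sum_h\big[b\,\theta_i(u(y_{h-1}),u(y_h))-|J_h|\big]^+.$$
We say that $Y$ *exhausts the line* if $y_0\to-\infty$, $y_m\to\infty$ and the mesh tends to zero.

**Lemma 2.** *As $Y$ exhausts the line,*
$$\sum_h\big|\theta_i(u(y_{h-1}),u(y_h))-\nu^i(J_h)\big|\to0,\qquad E_b^Y(u)\to E_b(u).$$

**Proof.** For any signed Radon measure $\mu$ with finite positive part,
$$\sum_h[\mu(J_h)]^+\to\mu^+(\mathbb R).\tag{2.14}$$
Indeed, $\mu^+(\mathbb R)$ is the supremum of $\int\varphi\,d\mu$ over continuous, compactly supported $0\le\varphi\le1$, and each such $\varphi$ is uniformly approximated by step functions on the $J_h$.

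Given $\zeta>0$, select finitely many jumps of $u$ so that the others have total size less than $\zeta$. On an interval containing a selected jump, both terms in the first assertion converge to the opening of that jump. On the other intervals, eventually $|D_xu|(J_h)\le2\zeta$. Put $\mu=g_il_i\cdot\tilde Du$. By (2.12), on these intervals the two terms equal $[\mu(J_h)]^+$ and $\mu^+(J_h)$, up to errors whose sum is $O(\zeta)$. The first assertion now follows from (2.14). The second follows from the first and from (2.14) applied to $b\nu^i-dx$. $\square$

## 3 - An interaction estimate

The next lemma shows that the edges of a fan move outward only through interaction or through cancellation at a sonic shock.

**Lemma 3.** *Let $u^l,u^m,u^r$ lie in a box, and let $\Gamma$ be the value of $\Gamma_i$ on a $C\delta^2$-neighborhood of this box. Put*
$$\mathcal E\doteq(1+C\delta)\,\Gamma\,\mathcal C_i+C\mathcal I.$$
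*Then the incoming and outgoing $i$-fans satisfy*
$$|\rho-\rho'-\rho''|\le C\mathcal I,\tag{3.1}$$
$$d_-+\rho\le\max\{d_-'+\rho'+\rho'',\ d_-''+\rho'',\ 0\}+\mathcal E,\tag{3.2}$$
$$\rho+d_+\le\max\{\rho'+\rho''+d_+'',\ \rho'+d_+',\ 0\}+\mathcal E,\tag{3.3}$$
$$\theta\le\max\{\theta',\ \theta'',\ d_-'+\rho'+\rho''+d_+''\}+\mathcal E.\tag{3.4}$$

**Proof.** We write $s'=s_i'$ and $s''=s_i''$, and denote by $\Gamma'$ any quantity of the form $(1+C\delta)\Gamma$.

**1.** We first eliminate the other families. Put
$$v_0\doteq\omega_{i-1},\qquad v_1\doteq T^i_{s'}v_0,\qquad v_2\doteq T^i_{s''}v_1,\qquad v_3\doteq T^i_{s'+s''}v_0,\qquad e\doteq|v_2-v_3|.$$
Let $D'\doteq\sum_{j>i}|s_j'|$ and $D''\doteq\sum_{j<i}|s_j''|$, so that $|s'|D''+|s''|D'\le\mathcal I$. Following the wave curves from $u^l$, and backward from $u^r$, we get from (2.1) and (2.3)
$$|v_0-\omega'_{i-1}|\le C(D''+\mathcal I),\qquad|\omega_i-\omega_i''|\le C(D'+\mathcal I),\qquad|v_3-\omega_i|\le C\mathcal I.$$
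Consequently $|v_1-\omega_{i-1}''|\le C(e+D'+\mathcal I)$. Applying (2.3) to $(v_0,v_1,v_2)$ and using (2.2), we find $e\le C\mathcal I+C|s''|e$. Hence $e\le C\mathcal I$.

By (2.11), at a cost $O(\mathcal I)$ we can replace the three fans by those joining $v_0$ to $v_1$, $v_1$ to $v_2$, and $v_0$ to $v_3$. This proves (3.1). For the new fans it remains to show
$$\sigma_-\ge\min\{\sigma_-',\sigma_-'',\lambda_i(v_2)\}-\mathcal E,\qquad\sigma_+\le\max\{\sigma_+',\sigma_+'',\lambda_i(v_0)\}+\mathcal E,\tag{3.5}$$
$$\sigma_+-\sigma_-\le\max\{\theta',\theta'',\sigma_+''-\sigma_-'\}+\mathcal E.\tag{3.6}$$
Up to $O(e)$, the outgoing fan could equally be taken to end at $v_2$. These statements are therefore invariant under both reflections. With $p_j\doteq\pi(v_j)$, only the cases $p_0\le p_1\le p_2$ and $p_1<p_0\le p_2$ have to be considered.

Across a $k$-fan, the coordinates other than the $k$-th vary by $O(\delta^2)$. So the $v_j$, and all states used below, lie within $O(\delta^2)$ of the box.

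**2.** Assume $p_0\le p_1\le p_2$, and let $c=\min\{\sigma'_-,\sigma''_-\}$. By Lemma 1, $H(v_0,\cdot)\ge c$ on $[p_0,p_1]$. On $[p_1,p_2]$, (2.10) gives $h_c(v_0,\cdot)\ge h_c(v_1,\cdot)\ge0$. This argument and its reflection yield
$$\sigma_-\ge\min\{\sigma_-',\sigma_-''\},\qquad\sigma_+\le\max\{\sigma_+',\sigma_+''\}+O(e),\tag{3.7}$$
which proves (3.5).

If $\sigma_-<\sigma_+$, cut the outgoing fan at an interior speed, at a state with $\pi=q$, and apply Lemma 1 to the two parts. If $q\le p_1$ we obtain $\sigma_-\ge\sigma_-'$. If $q\ge p_1$ we obtain $\sigma_+\le\sigma_+''+O(e)$. Together with (3.7), either inequality gives (3.6).

**3.** Assume $p_1<p_0\le p_2$, and put $\ell\doteq p_0-p_1=\mathcal C_i$ and $c\doteq\sigma_-$. By Lemma 1, $\lambda_i(v_3)\le\sigma_+\le\sigma_+''+O(e)$. Hence (3.5)–(3.6) will follow from
$$\min\{\sigma_-',\sigma_-'',\sigma_+\}\le c+\Gamma'\ell.\tag{3.8}$$
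We may assume that $\sigma_-'>c$ and $p_0<p_2$.

Let $R(p)$ be the integral curve of $r_i$ through $v_0$, with $\pi(R(p))=p$. Consider the Lipschitz function
$$m(p)\doteq\min_{p\le q\le p_2}H(R(p),q),\qquad p_1\le p\le p_0 .$$
Then $m(p_0)=c$. Let $\bar p$ be the largest $p$ for which $q=p_2$ is a minimizer, with $\bar p=p_1$ if there is none. For $p>\bar p$, choose a minimizer $q<p_2$.

If $q=p$, then $m(p)=\lambda_i(R(p))$, and $\frac d{dp}\lambda_i(R(p))=g_i(R(p))\ge0$ by (2.6).

If $q>p$, the shock from $R(p)$ to $S(R(p),q)$ is admissible. Since $\partial_qH=0$, differentiating the Rankine–Hugoniot equations shows that it is sonic. Thus
$$0\le\lambda_i(R(p))-m(p)\le\Gamma(q-p).$$
Differentiating the identity $h_{H(R(p),q)}(R(p),q)=0$ with $q$ fixed, we obtain
$$\frac{\partial}{\partial p}H(R(p),q)=-(1+O(\delta))\,\frac{\lambda_i(R(p))-m(p)}{q-p}\ge-\Gamma'.$$
In both cases $m$ is touched from above at $p$ by a smooth function with slope $\ge-\Gamma'$. It follows that
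$$m(\bar p)\le c+\Gamma'\ell,\qquad\lambda_i(R(p))\le c+C\delta\Gamma\quad\text{for }\bar p<p\le p_0.\tag{3.9}$$

**4.** Put $\Lambda\doteq\delta\Gamma\ell$. Let $P$ and $N$ be the integrals over $[\bar p,p_0]$ of the positive and negative parts of $\lambda_i(R(p))-c$. By (3.9), $P\le C\Lambda$. Moreover,
$$f_c(v_0)-f_c(R(\bar p))=\int_{\bar p}^{p_0}(\lambda_i-c)\,r_i\,dp.$$
Since $\sigma_-'>c$, Lemma 1 and (2.8) give $h_c(v_0,\bar p)\le0$. By (2.9),
$$0\le h_c(R(\bar p),\bar p)-h_c(v_0,\bar p)=P-N+O(\delta)(P+N).$$
Thus $N\le2P$, and
$$|f_c(v_0)-f_c(R(\bar p))|\le C\Lambda.\tag{3.10}$$

**5.** Suppose that $\bar p=p_1$. By (2.9) and (3.10), $h_c(v_0,p_1)=O(\Lambda)$. Applying (2.10) to the fan from $v_0$ to $v_1$, with $p=p_1$, we find $f_c(v_1)-f_c(v_0)=O(\Lambda)$. Then (2.7) and (3.10) give $v_1-R(p_1)=O(\Lambda)$. By Lemma 1 and (3.9),
$$\sigma_-''\le m(p_1)+C\Lambda\le c+\Gamma'\ell.$$

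Suppose instead that $\bar p>p_1$. Put $\bar c\doteq m(\bar p)$ and $\hat v\doteq S(R(\bar p),p_2)$. The Rankine–Hugoniot equations give
$$f_c(\hat v)-f_c(R(\bar p))=X'(e_i+O(\delta)),\qquad X'\doteq(\bar c-c)(p_2-\bar p)\le C\Lambda.$$
Let $X\ge0$ be the number in (2.10) for the fan from $v_0$ to $v_3$. Then
$$(1+O(\delta))X=h_c(v_0,p_2)=h_c(R(\bar p),p_2)+O(\Lambda)=(1+O(\delta))X'+O(\Lambda).$$
So both $X$ and $X'$ are $O(\Lambda)$, and (2.7) yields $v_3-\hat v=O(\Lambda)$.

On $[\bar p,p_2]$ we have $h_{\bar c}(\hat v,\cdot)=h_{\bar c}(R(\bar p),\cdot)\ge0$, hence $H(\hat v,\cdot)\le\bar c$. By Lemma 1,
$$\sigma_+\le\bar c+C\Lambda\le c+\Gamma'\ell.$$
This proves (3.8). $\square$

The number $\Gamma_i$ can be bounded in terms of $g_i$.

**Proposition 1.** *Let $-M_-\le g_i\le M_+$ on a $C\delta^2$-neighborhood of $K'$, with $M_\pm\ge0$, and put $M=\min\{M_-,M_+\}$. Then*
$$\Gamma_i(K')\le(1+C\delta)\Big(\sqrt{M(M_-+M_+)}-M\Big)\le(1+C\delta)\sqrt{M_-M_+}.$$
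*If $n=1$, this holds on any compact interval, with no enlargement and without the factor $1+C\delta$.*

**Proof.** The reflections at most exchange $M_-$ and $M_+$. We may therefore consider a shock with size $L>0$ and speed $c=\lambda_i(u^+)\le\lambda_i(u^-)$.

By the implicit function theorem, $u^-$ is joined to $u^+$ by a curve $W(\tau)$, $0\le\tau\le L$, such that
$$\pi(W)=\pi(u^-)+\tau,\qquad f_c(W)-f_c(u^-)=y(\tau)\,r_i(W),\qquad y(0)=y(L)=0.$$
Differentiating and multiplying by $l_j(W)$, $j\ne i$, we find $W'=r_i(W)+O(y)$. Multiplying by $l_i(W)$, we see that $z\doteq\lambda_i(W)-c$ satisfies
$$y'=z+A_1y,\qquad z'=g_i(W)+A_2y,\qquad z(L)=0,$$
with bounded coefficients $A_1,A_2$.

Given $0<\tau_0\le L$, solve $\psi'=-\phi$, $\phi'=-A_1\phi-A_2\psi$ with $\psi(\tau_0)=0$, $\phi(\tau_0)=1$. Then $\psi=(1+O(\delta))(\tau_0-\tau)$ and $(\psi z+\phi y)'=\psi g_i(W)$. Integration gives
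$$\tau_0\,z(0)\le\tfrac12(1+C\delta)\big[M_-\tau_0^2+M_+(L-\tau_0)^2\big].$$
Optimizing in $\tau_0$, we get $z(0)/L\le(1+C\delta)\big(\sqrt{M_+(M_-+M_+)}-M_+\big)$. Of this bound and the one with $M_\pm$ exchanged, the larger is the one stated. If $n=1$, then $A_1=A_2=0$. $\square$

If $g_i$ changes sign on that neighborhood, one can take $M_\pm=O(\delta)$. Otherwise one can take $M=0$. In either case $\gamma=O(\delta)$.

## 4 - A decay estimate

**Lemma 4.** *In the setting of Theorem 1, the functionals $Q$, $V_k+C_0Q$ and $\mathcal G$ do not increase along the solution. If $0\le t_1<t_2$, $a\ge0$ and $b=a+t_2-t_1$, then*
$$E_b(u(t_2))\le E_a(u(t_1))+b\,[G(t_1)-G(t_2)].\tag{4.1}$$

**Proof.** We take $t_1=0$, and use only that $\bar u=u(0)$ has total variation $O(\delta)$ and values within $O(\delta^2)$ of $K$. By step 2 below, every $u(t_1)$ has these properties, so the general case follows.

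**1.** We use a front tracking algorithm in which a front may carry any Riemann data (compare [AM1], [GLF]). Each front has a label $k$. Its $k$-fan is called *principal*, and its other fans *secondary*. The size $s_\alpha$ of a front is that of its principal fan. All fans are ordered from left to right, first by front and then by family.

The speed of a $k$-front is the speed $\sigma_+$ of its principal fan, minus the sum of the increments of $\lambda_k$ across all secondary fans preceding that fan. With this choice, two adjacent fronts with the same label satisfy
$$\dot x''-\dot x'=\rho''+d_+''-d_+'.\tag{4.2}$$
Two adjacent fronts *collide* if they occupy the same point and the left one is at least as fast as the right one. Their labels then satisfy $k'\ge k''$. Simultaneous collisions are handled one at a time.

Fix $\varepsilon>0$ and put $\Upsilon\doteq\sum_k(V_k+C_0Q)$. There are three kinds of events.

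- *Joining.* If $k'=k''$, delete the middle state and keep the label.
- *Crossing.* If $k'>k''$, replace the middle state by the state $\omega_{k''}$ of the Riemann problem for the two outer states. Label the new fronts $k''$ and $k'$, from left to right.
- *Splitting.* As soon as $\Upsilon$ has dropped by more than $\varepsilon$ since the last splitting, separate every front into its fans. Cut these into pieces of opening at most $\varepsilon$, and label each piece by its family.

We start from the chain $\bar u^{Y_\varepsilon}$, with the $h$-th jump placed at $y_h$, and perform a splitting. Here $Y_\varepsilon$ exhausts the line as $\varepsilon\to0$.

Since $\Upsilon$ never increases, there are finitely many splittings. A joining lowers the number of fronts. A crossing preserves that number and lowers the number of pairs with labels in decreasing order. So the total number of events is finite, and we obtain an approximation $u_\varepsilon$ for all $t\ge0$.

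**2.** Let $\mathcal P$ be the total strength of secondary fans and $\vartheta$ the largest opening of a principal fan. At each event after the initial splitting, let $\Pi$ be the strength of the secondary fans which become, or are absorbed by, principal ones. Thus $\Pi=0$ at a joining and $\Pi=|s'_{k''}|+|s''_{k'}|$ at a crossing. At a splitting $\Pi=\mathcal P$, and we set $\mathcal I=\mathcal C_k=0$. By (2.3),
$$\Delta\mathcal P\le-\Pi+C\mathcal I,\qquad\text{hence}\qquad\sum\Pi\le C\sum\mathcal I,\tag{4.3}$$
where the sums run from any splitting to any later moment.

Apply (3.4) to the outgoing principal fans. At a joining, (4.2) shows that the last entry of the maximum is at most $\theta'$. At a crossing, the maximum is at most $\theta'+\theta''$, and one of these two openings is $O(\Pi)$. Therefore
$$\Delta\vartheta\le C\Big(\Pi+\mathcal I+\sum_k\mathcal C_k\Big).$$
Sum from the last splitting and use (2.4) and (4.3). Once all events at a given time have been handled,
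$$\mathcal P+\vartheta\le C\varepsilon.\tag{4.4}$$
The total error rate in (2.5) is thus $O(\varepsilon)$, and $u_\varepsilon(t)\to u(t)$ in $L^1_{\rm loc}$. By (2.13) and lower semicontinuity, the monotonicity statements follow.

To locate the states, consider the numbers $\pi_k(u_0)+\sum_{\beta\le\alpha}s_{\beta,k}$, which differ from $\pi_k(u_\alpha)$ by $O(\delta^2)$. Their maximum and minimum over $\alpha$ are unchanged by insertions, and move outward by at most $C\mathcal I$ at a deletion. Since $\sum\mathcal I=O(\delta^2)$, all states remain within $O(\delta^2)$ of $K$. Choosing $C_1$ and $\kappa$ large, we may assume by (2.3) that, at every deletion considered below,
$$\mathcal E+C\mathcal I\le2\gamma\,\mathcal C_i+C'\mathcal I\le-\Delta\mathcal G.\tag{4.5}$$

**3.** We now define the Lyapunov functional. Consider a finite row of $i$-fans with nondecreasing positions $x_\alpha$. A *block* $B$ is a set of consecutive fans of the row, say from $\alpha_1$ to $\alpha_2$. Put $|B|\doteq x_{\alpha_2}-x_{\alpha_1}$ and
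$$\Theta(B)\doteq d_{-,\alpha_1}+\sum_{\alpha\in B}\rho_\alpha+d_{+,\alpha_2}=\sum_{\alpha\in B}\theta_\alpha-\sum_{\alpha,\alpha+1\in B}(d_{+,\alpha}+d_{-,\alpha+1}).\tag{4.6}$$
Fix $0<\eta\le b$. For $0\le t\le t_2$, define
$$\Psi\doteq\max\sum_B\big[(a+t)\,\Theta(B)-|B|-\eta\big],$$
where the maximum is over all families of disjoint blocks, including the empty family. This functional has three properties.

(a) *Adding or removing a fan of size $s$ changes $\Psi$ by at most $Cb|s|$.* Indeed, inserting it in the interior of a block, or dropping it from a block, lowers $\Theta$ by at most $C|s|$ and does not increase the length.

(b) *Cutting a fan into pieces at the same position does not increase $\Psi$.* Indeed, $d_\pm=0$ at the cuts. By (4.6), nothing is lost if all blocks that meet the pieces are united into one block containing all the pieces.

(c) *Let two consecutive fans be replaced by the outgoing fan of Lemma 3. If $B$ contains the new fan, then $\Theta(B)\le\Theta(B')+\mathcal E$ for some block $B'$ of the old row, made of ancestors of fans in $B$.* Here $B'$ may be empty, with $\Theta=0$. This follows from (3.1), (3.2), (3.3) or (3.4), according as the new fan is interior, first, last or alone in $B$. The entry $0$ in (3.2)–(3.3) corresponds to dropping both incoming fans, and uses $d_\pm\ge0$. If the two fans have the same position, $\Psi$ therefore increases by at most $b\mathcal E$.

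From now on $\Psi(t)$ refers to the principal fans of the $i$-fronts of $u_\varepsilon(t)$.

**4.** Between events, $\Psi$ is a maximum of finitely many affine functions. At a time of differentiability, choose an optimal family. Its terms are nonnegative, so it has at most $Cb/\eta$ blocks. Summing the increments of $\lambda_i$ along a block and using (4.4), we find
$$\frac d{dt}|B|=\Theta(B)+O(\varepsilon)+O(1)\sum_\beta|s_\beta|,$$
where $\beta$ ranges over the fronts with label different from $i$ located inside $B$. Call $\mathcal T$ the set of all such fronts, for all blocks of the optimal family. Then
$$\dot\Psi\le C\sum_{\beta\in\mathcal T}|s_\beta|+Cb\,\varepsilon/\eta.\tag{4.7}$$

We absorb the sum by a second functional. Fix $C_2$ such that $\theta\le C_2|s|$ for every fan. If $\beta$ has label greater than $i$, set
$$\chi_\beta\doteq\max_{\alpha}\Big[\min\{3\eta,\ 2C_2b\,m_{\alpha\beta}\}-(x_\beta-x_\alpha)\Big]^+.$$
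Here $\alpha$ ranges over the $i$-fronts preceding $\beta$, and $m_{\alpha\beta}$ is the total strength of $i$-fronts from $\alpha$ (included) up to $\beta$. An empty maximum is zero. For labels less than $i$, use the mirror definition. Put
$$\Phi\doteq\sum_\beta|s_\beta|\,\chi_\beta,\qquad0\le\Phi\le C\eta.$$

We claim that $\chi_\beta>0$ for $\beta\in\mathcal T$. Say that $\beta$ has label greater than $i$ and lies inside $B$. Remove from $B$ the fronts located in $[x_\beta-2\eta,x_\beta]$, of total strength $m$, and regard the parts remaining on the two sides of $\beta$ as separate blocks. By (4.6), the sum of the values of $\Theta$ drops by at most $C_2m$. There are two cases.

- No front remains on the left. The length drops by more than $x_\beta-x_{\alpha_1}$, so optimality gives $C_2bm>x_\beta-x_{\alpha_1}$.
- Some front remains on the left. The length drops by more than $2\eta$, and one more penalty $\eta$ is paid. Optimality gives $C_2bm>\eta$.

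In both cases some front has been removed, and the leftmost one shows that $\chi_\beta>0$.

By strict hyperbolicity, $\dot\chi_\beta\le-1/C$ whenever $\chi_\beta>0$. Hence, for a suitable constant $C_3$ and almost every $t$,
$$\frac d{dt}(\Psi+C_3\Phi)\le Cb\,\varepsilon/\eta.\tag{4.8}$$

**5.** Consider an event. A joining of $i$-fronts is covered by (c). At a crossing involving an $i$-front, first add to the row the secondary $i$-fan of the other front, by (a), and then apply (c). A splitting is covered by (a) and (b). Other events leave the row unchanged. In all cases,
$$\Delta\Psi\le b(\mathcal E+C\Pi).$$

The functional $\Phi$ is not affected if fronts of one label at one point are united or subdivided with their total strength preserved. The strengths grow in total by at most $C(\mathcal I+\Pi)$. This changes $\Phi$ by at most $Cb(\mathcal I+\Pi)$, because $\chi_\beta\le3b$ and $\chi_\beta$ is a nondecreasing, $2C_2b$-Lipschitz function of the strengths of the $i$-fronts. Finally, when $\beta$ crosses an $i$-front $\alpha$, the weight $\chi_\beta$ grows by at most $2C_2b|s_\alpha|$, while $|s_\alpha s_\beta|\le\mathcal I$. Therefore
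$$\Delta\Phi\le Cb(\mathcal I+\Pi).$$

Write $\mathcal G_\varepsilon(t)$ for the value of $\mathcal G$ on the chain of $u_\varepsilon(t)$. Summing over the events and using (4.3), (4.5) and (4.8), we obtain
$$\Psi(t_2)+b\,\mathcal G_\varepsilon(t_2)\le\Psi(0)+b\,\mathcal G(\bar u)+C\eta+Cb\,t_2\,\varepsilon/\eta.\tag{4.9}$$
Here $\Psi(0)$ is taken just after the initial splitting.

**6.** By (b), $\Psi(0)$ is at most the value of $\Psi$ on the row of all $i$-fans of $\bar u^{Y_\varepsilon}$. If the mesh is less than $\eta$, each block of this row satisfies $|B|+\eta\ge\sum_{h\in B}|J_h|$. By (4.6),
$$\Psi(0)\le E_a^{Y_\varepsilon}(\bar u).\tag{4.10}$$

Choose a sequence $\varepsilon\to0$ along which $u_\varepsilon(t_2)\to u(t_2)$ almost everywhere. Fix a set $Y=\{y_0<\dots<y_m\}$ of points of convergence. Add all secondary $i$-fans to the row at time $t_2$, at a cost $Cb\varepsilon$. Then delete states one by one until only the chain $u_\varepsilon(t_2)^Y$ is left.

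By (c), the opening of the resulting $i$-fan on $J_h$ is at most $\Theta(B_h)$ plus the sum of the errors $\mathcal E$ of the deletions in $J_h$. Here $B_h$ is a block, possibly empty, of the original row located in $J_h$. These blocks are disjoint, and $|B_h|\le|J_h|$. By (4.5),
$$E_b^Y(u_\varepsilon(t_2))+b\,\mathcal G\big(u_\varepsilon(t_2)^Y\big)\le\Psi(t_2)+b\,\mathcal G_\varepsilon(t_2)+m\eta+Cb\varepsilon.\tag{4.11}$$
Combine (4.9)–(4.11), and let first $\varepsilon\to0$ and then $\eta\to0$. By Lemma 2,
$$E_b^Y(u(t_2))+b\,\mathcal G\big(u(t_2)^Y\big)\le E_a(\bar u)+b\,\mathcal G(\bar u).$$
Finally, let $Y$ exhaust the line in such a way that the supremum in (2.13) is approached. A second application of Lemma 2 gives (4.1). $\square$

## 5 - Proof of the main theorem

By Lemma 4, $G$ is nonincreasing. Being lower semicontinuous, it is also right continuous.

As in [BY], the solution of (1.5) is obtained by fractional steps. Given $0=t_0<\dots<t_N=t$, let $\tilde w$ solve Burgers' equation on each $[t_{k-1},t_k[$, and add $\frac12{\rm sgn}(x)[G(t_{k-1})-G(t_k)]$ at time $t_k$. All profiles are bounded, odd, nondecreasing, and concave for $x>0$. For such a profile, concave duality gives
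$$w(x)=\inf_{b>0}\frac{2x+E_b[w]}{2b}\quad(x>0),\qquad\text{where }E_b[w]\doteq2\sup_{x>0}\{b\,w(x)-x\}.\tag{5.1}$$
The initial condition in (1.5) says that $E_b[w(0)]=E_b(u(0))$.

In time $\Delta t$, Burgers' flow moves the completed graph by $(x,w)\mapsto(x+w\,\Delta t,w)$. With $\Delta t_k=t_k-t_{k-1}$, it follows that
$$E_b[\tilde w(t_k)]=E_{(b-\Delta t_k)^+}[\tilde w(t_{k-1})]+b\,[G(t_{k-1})-G(t_k)].$$
By Lemma 4, the numbers $E_b(u(t_k))$ satisfy the same recursion with $\le$ in place of equality. (If $b<\Delta t_k$, apply the lemma on $[t_k-b,t_k]$ with $a=0$, noting that $E_0=0$.) By induction,
$$E_b(u(t))\le E_b[\tilde w(t)]=E_{(b-t)^+}(u(0))+\sum_k(b-t+t_k)^+[G(t_{k-1})-G(t_k)].$$
As the mesh tends to zero, the right side converges, uniformly in $b$, to
$$\mathcal B(b)\doteq E_{(b-t)^+}(u(0))+\int_{]0,t]}(b-t+s)^+\,|dG(s)|.$$
A uniform error in $E_b$ amounts to a shift of $x$ in (5.1). So $\tilde w(t,x)$ converges, for $x>0$, to
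$$w(t,x)=\inf_{b>0}\frac{2x+\mathcal B(b)}{2b}.$$

If $|A|\le2x$, then $b\,\nu_t^i(A)\le2x+\mathcal B(b)$ for all $b>0$. Hence
$$\nu^i_t(A)\le2w(t,x)=D_xw(t)\big([-x,x]\big),$$
which is (1.6). The choice $b=t$ gives (1.7).

If $n=1$, sizes add exactly, $h_c(u,p)=(p-u)(H(u,p)-c)$, and two states with the same coordinate coincide. Thus Lemma 3 holds with $\mathcal E=\Gamma_1(K)\,\mathcal C_1$, with no smallness assumption. In Lemma 4 there are no secondary fans and no crossings, and all states stay in $K$. The proof then applies with $C_0=\kappa=0$ and $\gamma=\Gamma_1(K)/2$. $\square$

## 6 - Sharpness of the estimate

**Proof of Theorem 2.** We let a weak wave cancel part of the sonic shock, and measure the fan that appears. In this section, the symbols $O(\cdot)$ and $o(\cdot)$ involving $\varepsilon$ may depend on the shock, while $C$ does not.

**1.** By symmetry, let the shock have size $L>0$ and speed $c=\lambda_i(u^+)=\lambda_i(u^-)-\Gamma_0L$. Put $p^\pm=\pi(u^\pm)$. We may assume
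$$H(u^-,p)>c\qquad\text{for }p^-\le p<p^+.\tag{6.1}$$
Otherwise the first point where $H=c$ gives a sonic shock with a larger quotient.

Define $u^\varepsilon$ by $T^i_{-\varepsilon}u^\varepsilon=u^-$. Take initial data with states $u^\varepsilon,u^-,u^+$ and jumps at $x=-\lambda_i(u^-)$ and $x=-c$. The two fans meet at time $1+O(\varepsilon)$, and
$$q\doteq Q(u(0))=\tfrac12\varepsilon L^2\Gamma_0+O(\varepsilon^2).$$
Let $\omega_j$, $\sigma_\pm$ and $\theta$ refer to the Riemann problem $(u^\varepsilon,u^+)$ and its $i$-fan. By (2.3), $|\omega_j-\omega_{j-1}|\le Cq$ for $j\ne i$, and the $i$-fan has size at least $L-\varepsilon-Cq$. By Lemma 1 and the formula for $\partial_pH$ in step 3 of Lemma 3, for small $\varepsilon$,
$$\theta\ge c-H(u^\varepsilon,p^+)-Cq\ge(1-C\delta)\,\Gamma_0\,\varepsilon.\tag{6.2}$$
The monotonicity of $Q$ and $V_k+C_0Q$, together with (2.13), gives
$$V_j(u(t))+C_0Q(u(t))\le C_0q\quad(j\ne i),\qquad G(0)-G(t)\le2\gamma\varepsilon+C(1+\kappa)q.\tag{6.3}$$

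**2.** We need an estimate for nearby jumps. Consider a front with states $v^\pm=u^\pm+O(\varepsilon)$ and speed $\dot y=c+O(\varepsilon)$. By Lemma 1 and (6.1), its $i$-fan has speeds $c+O(\varepsilon)$ and begins with a shock of size $L-o(1)$, whose speed we call $\hat\sigma$. Its Rankine–Hugoniot defect is therefore
$$f(v^+)-f(v^-)-\dot y(v^+-v^-)=\sum_{j\ne i}s_j(\lambda_j-c)r_j+(\hat\sigma-\dot y)(u^+-u^-)+o(\varepsilon).\tag{6.4}$$
Here and below, $\lambda_j,r_j$ are evaluated at $u^-$ for $j\le i$ and at $u^+$ for $j>i$. The $n$ vectors $r_j$ ($j\neq i$) and $u^+-u^-$ are linearly independent. So a defect $o(\varepsilon)$ implies an error rate $o(\varepsilon)$.

**3.** Choose times $t_-<t_+$, both equal to $1+O(\varepsilon)$, such that the weak fan, continued freely, crosses the shock line between them. Let $\phi$ be a nondecreasing step function, equal to $0$ up to $t_-$ and to $1$ after $t_+$. Define
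$$y(t_-)=c(t_--1),\qquad\dot y=c+\phi(t)(\sigma_--c),\qquad\phi_j(t,x)=\phi\Big(t-\frac{x-y(t)}{\lambda_j-c}\Big),$$
$$\tilde u=\begin{cases}u^-+(u^\varepsilon-u^-)\phi_i+\sum_{j<i}(\omega_j-\omega_{j-1})\phi_j&\text{if }x<y(t),\\[2pt] u^+-\sum_{j>i}(\omega_j-\omega_{j-1})\phi_j&\text{if }x>y(t).\end{cases}$$
At time $t_-$, the weak fan has width $O(\varepsilon)$ and lies within $O(\varepsilon^2)$ of a monotone path on the segment from $u^\varepsilon$ to $u^-$. We can thus choose $\phi$ so that $\|\tilde u(t_-)-u(t_-)\|_{L^1}=o(\varepsilon^2)$.

The small fronts of $\tilde u$ have total error rate $O(\varepsilon^2)$. At $y(t)$ the traces are $(1-\phi)(u^-,u^+)+\phi\,(\omega_{i-1},\omega_i)$. Their defect is affine in $\phi$ up to $O(\varepsilon^2)$. It vanishes at $\phi=0$, and is $o(\varepsilon)$ at $\phi=1$ by (6.4). By step 2, this front has error rate $o(\varepsilon)$.

At some time $t_1=1+O(\varepsilon)$, the small fronts form disjoint groups, one for each $j\ne i$, ordered by family and separated by the states $\omega_j$. After $t_1$, translate the $j$-th group with speed $\lambda_j(\omega_j)$, and resolve the jump $(\omega_{i-1},\omega_i)$ by its exact centered fan. The error rate is then at most $Cq^2$. Fix $\tau>0$ and put $t=t_1+\tau$. By (2.5) and (6.2), for small $\varepsilon$,
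$$\|u(t)-\tilde u(t)\|_{L^1}\le C\tau q^2+o(\varepsilon^2)\le C\zeta^2\tau\theta^2,\qquad\zeta\doteq\delta^2.\tag{6.5}$$

**4.** At time $t$ the centered fan occupies an interval $J$ of length $\tau\theta$, across which $\lambda_i(\tilde u)$ increases linearly by $\theta$. By (6.5), each of the two end portions of $J$ of length $\zeta\tau\theta$ contains a point where $|u-\tilde u|\le C\zeta\theta$. Calling these points $x<x'$, we have
$$\lambda_i(u(t,x'))-\lambda_i(u(t,x))\ge(1-C\zeta)\theta.$$
Across any jump, the increment of $\lambda_i$ is at most $\theta_i+C\sum_{j\ne i}|s_j|$. Sum this bound over fine partitions of $[x,x']$. By Lemma 2, (2.13) and (6.3),
$$\nu^i_t(J)\ge(1-C\zeta)\theta-Cq.$$

Suppose that $\nu^i_t(J)\le|J|/t+G(0)-G(t)$ held for all these solutions. Then
$$(1-C\zeta-\tau/t)\,\theta\le2\gamma\varepsilon+C(1+\kappa)q.$$
Divide by $\varepsilon$, use (6.2), and let first $\varepsilon\to0$ and then $\tau\to0$. We obtain $(1-C\delta-C\kappa\delta^2)\Gamma_0\le2\gamma$, against the assumption.

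If $n=1$ and $\kappa=0$, the terms containing $q$ and $\delta$ are absent, and (6.5) holds for every fixed $\zeta>0$. Letting also $\zeta\to0$ gives $\Gamma_0\le2\gamma$, again a contradiction. $\square$
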